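\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\M{\mathfrak{M}}
\def\X{\mathfrak{X}}
\def\EE{\mathfrak{E}}
\def\PP{\mathfrak{P}}
\def\HH{\mathcal{H}}
\def\bt{\mathbf{t}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}

\title{\bf Positive self-diffusion for infinite systems of
star-shaped Brownian bodies at every activity\footnote{
2020 \textit{Mathematics Subject Classification}. Primary 60K35;
Secondary 60J46, 60F17, 82C22.
\textit{Key words and phrases}. Hard bodies, tagged particle,
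self-diffusion, Dirichlet form, glass transition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider infinitely many Brownian hard bodies in $\R^d$, $d\ge2$, in
equilibrium. The bodies are compact and star-shaped. They may rotate, and
they need not be convex, smooth, or of positive volume. It is proved that,
at every activity and in every translation ergodic Gibbs state, a tagged
body converges under diffusive scaling to a non-degenerate Brownian motion.
It is also proved that the dynamics is mixing in every tail trivial Gibbs
state. The results apply to rods, ellipsoids, convex polyhedra and their
mixtures, and to the ideal gas of impenetrable crosses. None of these
Brownian systems has an ideal glass transition at finite activity.
\end{abstract}

\section{Introduction}

The rigorous theory of self-diffusion in reversible particle systems was
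developed in the 1980's by Kipnis--Varadhan \cite{KV}, Guo--Papanicolaou
\cite{GP} and De Masi--Ferrari--Goldstein--Wick \cite{DFGW}. It shows that
the position $X_t$ of a tagged particle satisfies an invariance principle,
$$
\e\,(X_{t/\e^2}-X_0)\ \longrightarrow\ A^{1/2}B_t\qquad(\e\to0),
$$
where $B$ is a standard Brownian motion and the self-diffusion matrix $A$ is
given by a variational formula. The general theory does not tell whether $A$
vanishes. For hard particles at high density this is the main question, since
every particle is caged by its neighbours.

Infinite systems of Brownian particles with hard core were constructed by
Osada \cite{O96} and Tanemura \cite{Tan}, and their invariance principle was
proved in \cite{O98a}. The closest result to ours is the theorem of Osada
\cite{O98b} that $A$ is positive definite at every activity when $d\ge2$. It
concerns particles without orientation, Brownian balls being the typical
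example.

For particles of other shapes, approximate theories predict that diffusion
stops at a finite density. Such a transition was proposed for rods by
Edwards--Evans \cite{EE} and for ellipsoids by Letz--Schilling--Latz
\cite{LSL}. A particularly clean model is the gas of infinitely thin crosses
in $\R^3$. Its equilibrium state is a Poisson point field, but the crosses
cannot pass through each other. Its structural arrest was studied numerically
by van Ketel--Das--Frenkel \cite{KDF} and by a mean field theory in
Sussman--Schweizer \cite{SS}. There is a geometric difficulty behind these
models. Even convex bodies can interlock so that none of them can be removed
alone \cite{SnSt,KB}. As far as we know, it has been an open problem whether
$A>0$ holds at all activities for such systems.

In this paper we solve the problem for star-shaped bodies. Our assumptions
are listed in Section 2. Conditions (A.1)--(A.2) concern the shapes, and hold
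for any finite family of compact star-shaped sets. Condition (A.3) is the
Gibbs property, and (B) is translation ergodicity. No uniqueness of the Gibbs
measure and no decay of correlations is assumed. Theorem \ref{main} gives the
invariance principle with a deterministic positive definite matrix. Theorem
\ref{mixing} gives the convergence to equilibrium in every tail trivial state.
For relations between tail triviality and ergodicity in systems without hard
core, see \cite{AKR,AS}.

Both theorems follow from one inequality, Lemma \ref{key}, which bounds the
energy of a long jump of one body by the energy of the diffusion. To realize
the jump we dilate the centres of the surrounding bodies, carry the body to
its destination, and undo the dilation. That star-shaped sets can be
separated by a dilation is classical \cite{Daw}. The new point is that in a
Gibbs configuration the dilation can be confined to a bounded region. We let
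its ratio decrease as a small power of a distance in which nearly touching
bodies are identified. Slowly varying deformations adapted to nearly touching
particles were used by Richthammer \cite{Ri} for the Mermin--Wagner theorem.
Comparison with a jump process on a percolating set is known for lattice
gases; see Spohn \cite{Sp} and Blondel--Toninelli \cite{BT}.

Section 2 contains the definitions and the statements, and Section 3 the
applications. The jump inequality and Theorem \ref{mixing} are proved in
Section 4, and Theorem \ref{main} in Section 5.

\section{Setup and main results}

Let $d\ge2$. Let $G$ be a compact connected subgroup of $SO(d)$, possibly
trivial, with Haar probability measure $dg$. Let $(\Omega,d\omega)$ be a
standard Borel probability space, whose elements are called species, and let
$\omega\mapsto K_\omega$ be a Borel family of nonempty compact subsets of
$\R^d$. A \emph{body} is an element $s=(\omega,x,g)$ of
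$S=\Omega\times\R^d\times G$. It has centre $x_s=x$ and occupies the set
$K_s=x+gK_\omega$. We put $ds=d\omega\,dx\,dg$ and
$$
\gap(s,t)=\dist(K_s,K_t).
$$
The configuration space $\M$ consists of the sets $\xi\subset S$ of pairwise
disjoint bodies with finitely many centres in each bounded set. We write
$\xi_W$ for the set of bodies of $\xi$ centred in $W\subset\R^d$, and $\xi(W)$
for their number. We put $\gap(s,\xi)=\inf_{t\in\xi}\gap(s,t)$ and say that $s$
is \emph{free} for $\xi$ if $\gap(s,\xi)>0$. Let $U_r=\{|x|\le r\}$ and
$Q_r=(-r,r)^d$.

Let $\mu$ be a probability measure on $\M$. Our conditions are the following.
\begin{enumerate}
\item[(A.1)] $K_\omega\subset U_1$, and $aK_\omega\subset K_\omega$ for all
$a\in[0,1]$ and $\omega\in\Omega$.
\item[(A.2)] $\alpha(\delta):=\sup_{s\in S}\int_S\1(0<\gap(s,t)<\delta)\,dt$
tends to $0$ as $\delta\to0$.
\item[(A.3)] There are $z\ge1$ and a measurable function $\rho$ on
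$S\times\M$, with $z^{-1}\le\rho(s,\xi)\le z$ if $s$ is free for $\xi$ and
$\rho(s,\xi)=0$ otherwise, such that for all measurable $\varphi\ge0$
\begin{equation}\label{GNZ}
\int\mu(d\xi)\sum_{s\in\xi}\varphi(s,\xi\setminus s)
=\int\mu(d\xi)\int_S\varphi(s,\xi)\rho(s,\xi)\,ds .
\end{equation}
\item[(B)] $\rho$ is translation invariant, and $\mu$ is invariant and
ergodic under the translations of $\R^d$.
\end{enumerate}
Equation \eqref{GNZ} is the usual characterization of Gibbs measures \cite{NZ}.

We next define the dynamics. Fix a smooth translation invariant Riemannian
metric on $\R^d\times G$. It describes the mobility of a single body, which
may be anisotropic and may couple translation with rotation. The species of a
body does not change. A measurable function $f$ on $\M$ is called
\emph{smooth} if it is of class $C^1$ in the positions and orientations of any
finite number of bodies, on the open set where all bodies are disjoint. It is
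called \emph{local} if it depends only on $\xi_W$ for some bounded $W$. Let
$\nabla_tf$ be its differential with respect to the body $t$, and let
$\nabla f=(\nabla_tf)_{t\in\xi}$. We set
$$
\EE(f,f)=\frac12\int|\nabla f|^2d\mu,\qquad
|\nabla f|^2=\sum_{t\in\xi}|\nabla_tf|^2,
$$
on the bounded local smooth functions for which the integral is finite. No
condition is imposed at contact. This is the reflecting boundary condition,
and it forbids crossings also when the bodies have no interior.

Now fix a species $\omega$ for the tagged body. We equip
$S_\omega=\{\omega\}\times\R^d\times G$ with the measure $ds=dx\,dg$ and put
$$
\X=\{(s,\xi)\in S_\omega\times\M\,;\ s\text{ is free for }\xi\},\qquad
m(ds\,d\xi)=\rho(s,\xi)\,ds\,\mu(d\xi).
$$
Smooth functions $F$ on $\X$ are defined as above, and $\nabla F$ now includes
the component $\nabla_sF$. Under (B) we use the coordinates $(x,\eta)$ on
$\X$, where $x=x_s$ and $\eta$ is the pair $(s,\xi)$ translated by $-x$. Then
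$m$ is a constant multiple of $dx\,\nu(d\eta)$ for a probability measure
$\nu$, and functions of $\eta$ are the translation invariant functions on
$\X$. Let $\PP$ be the set of bounded smooth functions $f(\eta)$ which depend
only on the tagged body and the bodies within a bounded distance from it, and
satisfy $\int|\nabla f|^2d\nu<\infty$. We set
$$
\EE^{\rm tag}(F,F)=\frac12\int|\nabla F|^2dm
$$
on the linear span of the functions $h(x)f(\eta)$ with $h\in C_0^\infty(\R^d)$
and $f\in\PP$.

By Lemma \ref{closable} both forms are closable and their closures are
Dirichlet forms. We denote their semigroups by $T_t$ and $T_t^{\rm tag}$. For
$p\in\R^d$ let $\hat p=\nabla(p\cdot x_s)$. The \emph{self-diffusion matrix}
is the symmetric matrix $A$ given by
\begin{equation}\label{var}
p\cdot Ap=\inf_{f\in\PP}\int|\hat p+\nabla f|^2d\nu .
\end{equation}
Let $\P$ be the law of the Markov process with semigroup $T^{\rm tag}_t$ and
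initial distribution $\1_{[0,1]^d}(x)\,dx\,\nu(d\eta)$, and let $X_t$ be the
centre of the tagged body.

\begin{theorem}\label{main}
Assume {\rm (A.1)--(A.3)} and {\rm (B)}. Then $T_t^{\rm tag}$ is conservative
and $X$ has a continuous version. Under $\P$, the process
$\e(X_{t/\e^2}-X_0)$ converges in law in $C([0,\infty);\R^d)$, as $\e\to0$, to
the Brownian motion with covariance matrix $A$. The matrix $A$ is positive
definite.
\end{theorem}

Together with the moment bound of Lemma \ref{moment}, this gives:

\begin{cor}
Under the same assumptions,
$\lim_{t\to\infty}t^{-1}\E|X_t-X_0|^2=\operatorname{tr}A\in(0,\infty)$.
\end{cor}

\begin{remark}\label{rem}
(i) Condition (A.2) is automatic when $\Omega$ is finite. For fixed $s$ the
integral tends to $0$ by dominated convergence, and by invariance it depends
only on the species of $s$.

\noindent(ii) The lower bound on $A$ given by the proof deteriorates very fast
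as $z$ grows. The theorem excludes a complete arrest. It does not exclude the
drastic slowing down seen in simulations.
\end{remark}

Our second theorem does not need translation invariance. The tail
$\sigma$-field is $\bigcap_r\sigma[\xi_{Q_r^c}]$.

\begin{theorem}\label{mixing}
Assume {\rm (A.1)--(A.3)}, and suppose that $\mu$ is trivial on the tail
$\sigma$-field. Then $T_tf\to\int f\,d\mu$ in $L^2(\mu)$ as $t\to\infty$, for
every $f\in L^2(\mu)$.
\end{theorem}

\section{Applications}

\subsection{Rods, ellipsoids, polyhedra and mixtures}

Let $\Omega$ be finite and $G=SO(d)$. Suppose that each $K_\omega$ is compact,
star-shaped about $0$, and contains a neighbourhood of $0$. This covers all
convex bodies, and many non-convex ones such as dumbbells made of two
overlapping balls. After a change of the unit of length, (A.1)--(A.2) hold.
Let $\Psi$ be a translation invariant pair potential with
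$|\Psi(s,t)|\le C(1+|x_s-x_t|)^{-\beta}$ for some $\beta>d$. A Gibbs measure
with activities $\zeta_\omega\in(0,\infty)$ satisfies \eqref{GNZ} with
$$
\rho(s,\xi)=\zeta_\omega\,\1(s\text{ is free for }\xi)
\exp\Big\{-\sum_{t\in\xi}\Psi(s,t)\Big\}.
$$
The sum is bounded, since the centres are uniformly separated. Hence (A.3)
holds. Theorem \ref{main} applies to every translation ergodic Gibbs measure
and Theorem \ref{mixing} to every extremal one, whatever order these measures
may have. For rods and ellipsoids, therefore, the transitions of \cite{EE,LSL}
do not occur in the equilibrium Brownian dynamics at any finite activity.

\subsection{The ideal gas of crosses}

Let $d=3$ and let $K\subset U_1$ be a finite union of closed segments through
the origin. Two independently placed copies of $K$ are almost surely disjoint.
Hence the Poisson point field of any intensity $\zeta$ is carried by $\M$ and
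satisfies (A.3) with $\rho=\zeta\1(s\text{ is free for }\xi)$. It satisfies
(B) and is tail trivial.

For rotating crosses we take one species and $G=SO(3)$. For crosses with
frozen random orientations we take $G$ trivial, $\Omega=SO(3)$ with Haar
measure, and $K_\omega=\omega K$. In the second case (A.2) follows as in
Remark \ref{rem} (i), because the integral does not depend on $s$. Thus in
both models the Brownian dynamics is mixing and a tagged cross is diffusive at
every density.

\subsection{A comment on rings}

Some assumption on the shape is needed for our method. Consider the Poisson
gas of rotating circles in $\R^3$. The indicator of the event that the tagged
circle is linked with another circle is a non-constant element of $\PP$ with
zero gradient. So Lemmas \ref{key} and \ref{ergodic} below are false for this
system.

\section{Proof of Theorem \ref{mixing}}

Throughout this section we assume (A.1)--(A.3). We begin with the forms.

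\begin{lemma}\label{closable}
$\EE$ is closable and its closure is a Dirichlet form. Under {\rm (B)} the
same is true of $\EE^{\rm tag}$.
\end{lemma}
\begin{proof}
Suppose that $f_n\to0$ in $L^2(\mu)$ and that $\nabla f_n$ converges in $L^2$
to $Z=(Z_t)_{t\in\xi}$. Apply \eqref{GNZ} to the bodies centred in $Q_r$ on the
event $\{\xi(Q_r)\le N\}$, for all integers $r,N$, and pass to a subsequence.
For almost every $\xi$ and species, the functions $t\mapsto f_n(\xi\cup t)$
then tend to $0$, and their differentials tend to $Z_t(\xi\cup t)$, in
$L^2_{\rm loc}$ of the open set of free positions and orientations. Hence
$Z=0$, and $\EE$ is closable. For $\EE^{\rm tag}$ we use the same argument,
once for the variable $s$ with $\xi$ fixed, and once for another body with $s$
and the remaining bodies fixed.

Both domains are algebras of bounded functions. They are dense, as one sees
from bounded smooth functions of linear statistics. Let $\phi\in C^1(\R)$ with
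$\phi(0)=0$. Approximating $\phi$ by polynomials in $C^1$ on the range of $f$,
we see that $\phi(f)$ belongs to the closed domain and
$\nabla\phi(f)=\phi'(f)\nabla f$. This gives the Markov property
\cite[Proposition I.4.10]{MR}.
\end{proof}

For bounded $W$ let $S_W$ be the set of bodies centred in $W$. Iterating
\eqref{GNZ} gives the corresponding identity for sums over $n$-tuples $\bt$ of
distinct bodies, with a density $\rho_n(\bt,\xi)$. This density lies in
$[z^{-n},z^n]$ if all bodies of $\bt$ and $\xi$ are disjoint, and vanishes
otherwise. Consequently, for $\varphi\ge0$,
\begin{gather}
\int\varphi\,d\mu=\sum_{n\ge0}\frac1{n!}\int_{\{\xi(W)=0\}}\mu(d\xi)
\int_{S_W^n}\varphi(\xi\cup\bt)\rho_n(\bt,\xi)\,d\bt,\label{DLR}\\
\mu\big(\xi(W)=0\mid\xi_{W^c}\big)\ge e^{-z|W|},\label{empty}\\
\E^\mu\Big[\sum_{t_1,\dots,t_n\in\xi_W\ \text{distinct}}\varphi(\bt)
\;\Big|\;\xi_{W^c}\Big]\le z^n\int_{S_W^n}\varphi(\bt)\,d\bt.\label{mom}
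\end{gather}

We now fix some constants. Put $c_d=\int_{\R^d}e^{-|v|}dv>1$. By (A.2) we can
choose $\delta\in(0,1]$ with
\begin{equation}\label{delta}
(2zc_d)^2e^3\alpha(\delta)\le\tfrac12 .
\end{equation}
Two disjoint bodies form a \emph{tight pair} if their gap is less than
$\delta$. Their centres are then within distance $3$. We choose
$\theta\in(0,\delta/12]$ such that $1/\theta$ is an integer. For a large
integer $\ell$ we put
$$
\Lambda=\ell^{d+3},\qquad R_0=3\ell\Lambda^{1/\theta},\qquad R=3R_0 .
$$
Thus $R$ is a multiple of $\ell$ and grows polynomially in $\ell$. Finally
let $0<\gamma\le1/\ell$.

\begin{defi}
A \emph{shortcut} is a sequence $t_0,\dots,t_k$ of distinct bodies such that
the number $n$ of tight pairs among $(t_{i-1},t_i)$, $1\le i\le k$, satisfies
$n\ge\max\{k/2,\ell/6\}$, and the sum of $|x_{t_i}-x_{t_{i-1}}|$ over the
other consecutive pairs is at most $3n$. We say that $\xi$ is \emph{regular
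in} $W$ if
\begin{enumerate}
\item[(1)] $\xi_W$ has at most $\ell$ centres in each cube $y+[0,1)^d$,
$y\in\Z^d$;
\item[(2)] $\xi_W$ contains no shortcut;
\item[(3)] all gaps between bodies of $\xi_W$ are at least $\gamma$.
\end{enumerate}
\end{defi}

Regularity in $W$ implies regularity in each subset of $W$.

\begin{lemma}\label{prob}
For every cube $W$ with integer vertices,
$$
\mu(\xi\text{ is not regular in }W\mid\xi_{W^c})\le
|W|\Big(\frac{z^\ell}{\ell!}+4z\,2^{-\ell/6}+z^2\alpha(\gamma)\Big).
$$
\end{lemma}
\begin{proof}
By \eqref{mom}, the first and the last term bound the probabilities that (1)
and (3) fail. We count the shortcuts with given $k$ and $n$ by \eqref{mom} as
well. There are at most $2^k$ choices of the tight pairs. If $L$ is the total
length of the other pairs, we bound $\1(L\le3n)$ by $e^{3n-L}$ and integrate
successively over $t_k,\dots,t_0$. A tight pair gives at most $\alpha(\delta)$,
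any other pair at most $c_d$, and $t_0$ gives $|W|$. By \eqref{delta} the
conditional expectation of the number of shortcuts is at most
$$
z|W|\sum_{n\ge\ell/6}\ \sum_{k\le2n}(2zc_d)^ke^{3n}\alpha(\delta)^n
\le2z|W|\sum_{n\ge\ell/6}2^{-n}\le4z|W|2^{-\ell/6}.
$$
\end{proof}

In particular, for $W=Q_{3R}$ or $Q_{2R}$ the bound can be made as small as we
like, by taking first $\ell$ large and then $\gamma$ small.

The next lemma is the geometric part of the proof. We put
$$
V(\xi)=\{s\in S_\omega\,;\ |x_s|\le\ell,\ \gap(s,\xi)\ge1/\ell\}.
$$

\begin{lemma}\label{path}
Let $\ell$ be larger than a constant depending only on $d$. Suppose that $\xi$
is regular in $Q_{2R}$ and that $s,s'\in V(\xi)$. Then there is a continuous
motion of the bodies from $(s,\xi)$ to $(s',\xi)$ with the following
properties. Each body of $\xi$ returns to its initial place. The centres of
all moving bodies stay in $U_{2R_0}$. At all times, each body centred in $Q_R$
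has gap at least $\gamma/2$ to every other body.
\end{lemma}
\begin{proof}
\emph{Step 1: a distance from the origin.} For $x\in\R^d$ let $h(x)$ be the
least cost of a finite chain of points from $0$ to $x$. Here a step between
the centres of a tight pair of $\xi_{Q_{2R}}$ costs nothing, and any other
step costs its length. Then $h$ is $1$-Lipschitz, $h(x)\le|x|$, and $h$ takes
the same value at the two centres of such a pair. We claim that
\begin{equation}\label{hlow}
h(x)\ge|x|/2\qquad\text{if }|x|\ge\ell .
\end{equation}
Take an optimal chain with the fewest steps. Its points are distinct, and by
the triangle inequality no two consecutive steps are paid. If it has $n$
unpaid steps, then $|x|\le h(x)+3n$. So $h(x)<|x|/2$ would give $n>|x|/6$ and
$h(x)<3n$. After deleting the first and the last step if they are paid, we
would obtain a shortcut. This proves \eqref{hlow}.

Put $H=\max\{h,3\ell\}$. It is $1$-Lipschitz, equals $3\ell$ on $U_{3\ell}$,
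and satisfies $|x|\le2H(x)$ everywhere.

\emph{Step 2: the dilation.} For $\tau\in[0,1]$ put
$$
a_\tau(x)=\max\{1,R_0/H(x)\}^{\theta\tau}.
$$
We move each body of $\xi\cup s$ by sending its centre $x$ to $a_\tau(x)x$,
without changing its orientation. A body moves only if $H(x)<R_0$, and then
$|a_\tau(x)x|\le2H(x)^{1-\theta}R_0^\theta\le2R_0$. We show that every gap
remains at least half of its initial value.

Let $K,K'$ be star-shaped about $0$ and let $a\ge1$. Since $K\subset aK$ and
$K'\subset aK'$, we have
\begin{equation}\label{star}
\dist(av+K,K')\ge a\,\dist(v+K,K'),\qquad v\in\R^d .
\end{equation}
Consider two bodies with initial centres $x,y$ and initial gap $D$. If they
form a tight pair, then $a_\tau(x)=a_\tau(y)$. Indeed, if one of them is $s$,
both centres are in $U_{3\ell}$. If both belong to $\xi_{Q_{2R}}$, then
$h(x)=h(y)$. In the remaining case both centres lie outside $U_{2R_0}$, where
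$a_\tau=1$. So by \eqref{star} the gap of a tight pair never falls below $D$.

Suppose that $D\ge\delta$, so that $|x-y|\le D+2\le3D/\delta$. We may assume
$H(y)\le H(x)$. Then
$$
1\le\frac{a_\tau(y)}{a_\tau(x)}\le\Big(\frac{H(x)}{H(y)}\Big)^\theta
\le1+\theta\,\frac{|x-y|}{H(y)} .
$$
Since $|y|\le2H(y)$, the vector $a_\tau(x)x-a_\tau(y)y$ differs from
$a_\tau(x)(x-y)$ by at most $2\theta a_\tau(x)|x-y|\le a_\tau(x)D/2$. By
\eqref{star} the new gap is at least $a_\tau(x)D/2\ge D/2$.

Initially, each body centred in $Q_R$ has gap at least $\gamma$ to all others.
Hence the required bound $\gamma/2$ holds during the dilation. The same is
true for $\xi\cup s'$, and the bodies of $\xi$ move in the same way in the two
cases.

\emph{Step 3: the transport.} At time $\tau=1$, a centre $w\in U_{3\ell}$ has
moved to $\Lambda w$. If $|w|>3\ell$, then $H(w)\le|w|$ and
$|a_1(w)w|\ge R_0^\theta|w|^{1-\theta}\ge3\ell\Lambda$.

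Write $x=x_s$ and $x'=x_{s'}$. There are at most $C\ell^{d+1}$ centres $w$ of
$\xi$ in $U_{3\ell}$, where $C$ denotes constants depending only on $d$. Each
of them satisfies $|w-x|\ge1/\ell$, because a body contains its centre. The
segment $[x,y]$ can meet $w+U_{3/\Lambda}$ only if $y$ lies in a cone with
vertex $x$ and half-angle $\arcsin(3\ell/\Lambda)$. This cone covers a
fraction at most $C\ell/\Lambda$ of $U_{2\ell}$. The same holds for $x'$. For
large $\ell$ we have $C\ell^{d+2}/\Lambda<1$, so there is $y\in U_{2\ell}$
such that $[x,y]\cup[y,x']$ meets none of the balls $w+U_{3/\Lambda}$.

The broken line through $\Lambda x,\Lambda y,\Lambda x'$ lies in
$U_{2\ell\Lambda}$ and has distance at least $3$ from all dilated centres of
$\xi$. We move the tagged body along it and turn it to the orientation of
$s'$, using that $G$ is connected. Its gaps are at least $1$ meanwhile.
Finally we reverse the dilation of $\xi\cup s'$.
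\end{proof}

For a function $F$ on $\X$ we introduce the jump type form
$$
J_{\ell,\gamma}(F)=\int_{\{\xi\text{ regular in }Q_{2R}\}}\mu(d\xi)
\int_{V(\xi)}\int_{V(\xi)}|F(s,\xi)-F(s',\xi)|^2\,ds\,ds' .
$$

\begin{lemma}\label{key}
Let $\ell$ be as in Lemma \ref{path} and put $N=\ell(2R)^d$. There is a
constant $C_1=C_1(\ell,\gamma)$, independent of the tagged species, such that
for every smooth $F$ on $\X$
$$
J_{\ell,\gamma}(F)\le C_1\int_{\{x_s\in Q_R,\ \xi(Q_R)\le N\}}|\nabla F|^2dm .
$$
\end{lemma}
\begin{proof}
Cover $Q_R\times G$ by finitely many open subsets, each the product of a cube
and a coordinate ball. We take them so small that
$|x-x'|+\|g-g'\|<\gamma/4$ for any two points of one set. For $n\le N$, a
\emph{cell} is a product of $n+1$ of these sets. There are finitely many
cells, and each satisfies a Poincar\'e inequality. Let $u_O$ denote the mean
of a function $u$ over a cell $O$. Then
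\begin{equation}\label{poin}
\int_O|u-u_O|^2\le C\int_O|\nabla u|^2,\qquad
|u_O-u_{O'}|^2\le C\int_{O\cup O'}|\nabla u|^2
\quad\text{if }O\cap O'\neq\emptyset ,
\end{equation}
with one constant $C$ for all cells.

Fix a configuration $\xi_0$ with $\xi_0(Q_R)=0$, a number $n\le N$, and the
species of $n$ bodies $\bt$. Let $\mathcal O\subset(Q_R\times G)^{n+1}$ be the
set of $(s,\bt)$ for which all bodies of $s,\bt,\xi_0$ are disjoint, and put
$u(s,\bt)=F(s,\xi_0\cup\bt)$ there. Call two cells \emph{linked} if they are
joined by a chain of successively overlapping cells, all contained in
$\mathcal O$. The chain can be taken without repetition, so its length is
bounded by the number of cells. By \eqref{poin}, for linked cells $O,O'$,
$$
\int\1_O(s,\bt)\1_{O'}(s',\bt)\,|u(s,\bt)-u(s',\bt)|^2\,ds\,ds'\,d\bt
\le C'\int_{\mathcal O}|\nabla u|^2 ,
$$
where $C'$ does not depend on $\xi_0$ or the species.

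Suppose that $\xi=\xi_0\cup\bt$ is regular in $Q_{2R}$ and $s,s'\in V(\xi)$. By
the size of the cells, every cell meeting the path of Lemma \ref{path} is
contained in $\mathcal O$. Hence $(s,\bt)$ and $(s',\bt)$ lie in linked cells.
We sum the last inequality over the linked pairs of cells, and then integrate
over $\xi_0$, $n$ and the species by \eqref{DLR} with $W=Q_R$. Regular
configurations have $n\le N$. On the left we use $\rho_n\le z^N$, and on the
right we use $\rho_n(\bt,\xi_0)\rho(s,\xi_0\cup\bt)\ge z^{-N-1}$ on
$\mathcal O$. This gives the lemma.
\end{proof}

As $\ell\to\infty$, the set $V(\xi)$ increases to the set of all free
$s\in S_\omega$. Hence Lemma \ref{prob} shows that for measurable $F$
\begin{equation}\label{zero}
\begin{gathered}
J_{\ell,\gamma}(F)=0\ \text{ for all large $\ell$ and all $\gamma$}\\
\Longrightarrow\quad F(s,\xi)=F(s',\xi)\ \text{ for a.e. }(s,s',\xi)
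\text{ with $s,s'$ free for }\xi .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{mixing}]
By the spectral theorem it is enough to show that a function $f$ in the closed
domain with $\EE(f,f)=0$ is constant. Take local smooth $f_n$ with $f_n\to f$
almost surely and $\EE(f_n,f_n)\to0$, and put $F_n(s,\xi)=f_n(\xi\cup s)$. By
Lemma \ref{key} and \eqref{GNZ}, the integral of $J_{\ell,\gamma}(F_n)$ over
the tagged species is at most $2C_1(N+1)\EE(f_n,f_n)$. By Fatou's lemma and
\eqref{zero},
\begin{equation}\label{move}
f(\xi\cup s)=f(\xi\cup s')
\end{equation}
for almost all $\xi$ and almost all free $s,s'$ of the same species.

For $y\in\Z^d$ put
$$
\Delta_y(\xi)=\int_{S_{y+Q_1}}\1(s\text{ is free for }\xi)\,
|f(\xi\cup s)-f(\xi)|\,ds .
$$
By \eqref{GNZ}, \eqref{mom} and the Schwarz inequality,
$\int\Delta_y\,d\mu\le C\|f\|_{L^2(\mu)}$ uniformly in $y$. The corresponding
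quantity for a local function vanishes for large $|y|$. By approximation,
$\int\Delta_y\,d\mu\to0$ as $|y|\to\infty$.

Let $E_y=\{\xi(y+Q_4)=0\}$. On this event all bodies centred in $y+Q_1$ are
free, so \eqref{move} gives $\Delta_{y_0}\1_{E_y}\le\Delta_y$ almost surely,
for every $y_0$. Approximating $\Delta_{y_0}$ in $L^1(\mu)$ by nonnegative
local functions and using \eqref{empty}, we obtain
$$
e^{-z8^d}\int\Delta_{y_0}\,d\mu\le
\liminf_{|y|\to\infty}\int_{E_y}\Delta_{y_0}\,d\mu=0 .
$$
By \eqref{GNZ} it follows that, almost surely, $f(\xi\setminus s)=f(\xi)$ for
all $s\in\xi$. By \eqref{GNZ} again, an almost sure property of $\xi$ also
holds almost surely for every $\xi\setminus s$. We may therefore iterate, and
$f(\xi)=f(\xi_{Q_r^c})$ almost surely for each $r$. Thus $f$ has a tail
measurable version, and is constant.
\end{proof}

\section{Proof of Theorem \ref{main}}

We assume (A.1)--(A.3) and (B). We multiply $m$ by a constant so that
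$m=dx\,\nu(d\eta)$, which does not change the semigroup. We first show the
non-degeneracy, by counting disjoint crossings as in Grimmett--Kesten
\cite{GK}.

\begin{lemma}\label{positive}
The matrix $A$ is positive definite.
\end{lemma}
\begin{proof}
Let $\ell=2db$ with a large integer $b$. For $y\in b\Z^d$ put
$B_y=y+[0,b)^d$. We call $B_y$ \emph{vacant} if it contains a cube of side $7$
with integer vertices in which $\xi$ has no centre. By \eqref{empty},
conditionally on $\xi_{B_y^c}$ this fails with probability at most
$(1-e^{-z7^d})^{\lfloor b/7\rfloor^d}$.

Let $p\ne0$. We number the coordinates so that $|p_1|=\max_i|p_i|$, and regard
$\Z^2$ as the lattice of the first two coordinates. A site $v\in\Z^2$ is
\emph{good} if $\xi$ is regular in $Rv+Q_{3R}$ and every box
$B_y\subset Rv+Q_{2R}$ is vacant. This event depends only on the bodies
centred in $Rv+Q_{3R}$. Since $R$ is polynomial in $b$, by Lemma \ref{prob} we
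can fix $b$ and then $\gamma$ so that, conditionally on the other bodies, $v$
is bad with probability at most $q=32^{-242}$. Among any $k$ sites there are at
least $k/121$ whose cubes $Rv+Q_{3R}$ are disjoint. So $k$ given sites are all
bad with probability at most $q^{k/121}$.

Consider the rectangle $\{1,\dots,4n\}\times\{1,\dots,n\}$. Suppose that it has
fewer than $n/2$ disjoint nearest neighbour paths of good sites from the left
side to the right side. By Menger's theorem, fewer than $n/2$ good sites meet
all such paths. By planar duality, these sites together with the bad sites
contain a self-avoiding path from the bottom to the top, with diagonal steps
allowed. At least half of its first $n$ sites are bad. The probability of this
is at most
\begin{equation}\label{peierls}
4n\cdot8^n\cdot2^n\cdot q^{n/242}=4n\,2^{-n}.
\end{equation}

Let $f\in\PP$, and put $F=p\cdot x_s+f$ and $I=\int|\hat p+\nabla f|^2d\nu$. If
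$B_y$ is vacant, the set of $s\in S_\omega$ with $x_s\in B_y$ and
$\gap(s,\xi)\ge1$ has measure at least $1$. Let $F_y$ be the mean of
$F(\cdot,\xi)$ over this set. Then
\begin{equation}\label{linear}
|F_y-p\cdot y|\le C_f:=\ell|p|+\|f\|_\infty .
\end{equation}
If $y,y'$ are neighbours in $b\Z^d$, both boxes lie in $y+U_\ell$. By Jensen's
inequality, Lemma \ref{key} and translation invariance,
$$
\E^\mu\big[\,|F_y-F_{y'}|^2\,;\ B_y,B_{y'}\text{ vacant},\
\xi\text{ regular in }y+Q_{2R}\big]\le C_2I .
$$
For neighbours $v,v'\in\Z^2$ we apply this to the $R/b$ steps from $Rv$ to
$Rv'$, and get
$$
\E^\mu\big[\,|F_{Rv}-F_{Rv'}|\,;\ v,v'\text{ good}\big]\le C_3\sqrt I .
$$
The constants $C_2,C_3$ do not depend on $f$.

By \eqref{linear}, along each good crossing of the rectangle the sum of
$|F_{Rv}-F_{Rv'}|$ is at least
$(4n-1)R|p_1|-(n-1)R|p_2|-2C_f\ge3nR|p_1|-2C_f$. The rectangle has at most
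$8n^2$ edges. Hence by \eqref{peierls}, for large $n$,
$$
8n^2C_3\sqrt I\ \ge\ (1-4n2^{-n})\,\frac n2\,\big(3nR|p_1|-2C_f\big).
$$
Letting $n\to\infty$ gives $\sqrt I\ge3R|p_1|/(16C_3)$. This bound does not
depend on $f$, so $p\cdot Ap>0$.
\end{proof}

The next lemma is the ergodicity of the environment seen from the tagged body.

\begin{lemma}\label{ergodic}
Suppose that $f_n\in\PP$ converges weakly to $f$ in $L^2(\nu)$ and that
$\int|\nabla f_n|^2d\nu\to0$. Then $f$ is constant.
\end{lemma}
\begin{proof}
By (A.3), $J_{\ell,\gamma}$ is a bounded nonnegative quadratic form on
$L^2(\nu)$, so it is weakly lower semicontinuous. Lemma \ref{key} gives
$J_{\ell,\gamma}(f)=0$. By \eqref{empty}, the free bodies in $S_\omega$ form a
set of positive measure for almost every $\xi$. Thus \eqref{zero} shows that
$f(s,\xi)=\bar f(\xi)$ for a function $\bar f$ which is determined $\mu$-almost
surely. It is translation invariant, and so constant by (B).
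\end{proof}

The remaining arguments are standard, but we include them because the usual
references do not cover our state space. The semigroup $T_t^{\rm tag}$ commutes
with translations. Hence the law of the increments of $X$ is the same for all
initial distributions $h(x)\,dx\,\nu(d\eta)$, where $h$ is a probability
density. We fix $\kappa$ such that $|\hat p|^2\le\kappa|p|^2$ everywhere.

\begin{lemma}\label{moment}
$T_t^{\rm tag}$ is conservative, and $\E|X_{u+t}-X_u|^4\le Ct^2$ for all
$u,t\ge0$.
\end{lemma}
\begin{proof}
The function $T_t^{\rm tag}1$ is translation invariant. Let $\pi_t$ be its
$\nu$-mean. For $h\in C_0^\infty(\R^d)$, the spectral theorem and the symmetry
give
$$
\|h\|_2^2-\tfrac12\kappa t\|\nabla h\|_2^2\le(h,T^{\rm tag}_th)_m
\le\int h^2\,T_t^{\rm tag}1\,dm=\pi_t\|h\|_2^2 .
$$
Taking slowly varying $h$ we get $\pi_t=1$.

Next we use the method of Davies \cite{Dav}. Let $\psi(x)$ be smooth and
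bounded with $|\nabla\psi|\le a$, and let $F_t=T_t^{\rm tag}F$. Then
$$
\frac d{dt}\|e^\psi F_t\|^2=-2\EE^{\rm tag}(F_t,e^{2\psi}F_t)
\le\kappa a^2\|e^\psi F_t\|^2 .
$$
Optimizing over $\psi$, for cubes $W,W'\subset\R^d$ we obtain
$$
(\1_W,T_t^{\rm tag}\1_{W'})_m\le\sqrt{|W||W'|}\,
\exp\{-\dist(W,W')^2/(2\kappa t)\}.
$$
We start from the uniform density on a cube $W$ of side $\sqrt t$ and sum over
the translates $W'$ which tile $\R^d$. This gives $\E|X_t-X_0|^4\le Ct^2$.
Finally we start from the uniform density on $Q_n$ and use the invariance of
$m$:
$$
|Q_n|\;\E\big[|X_{u+t}-X_u|^4\,;\ |X_u-X_0|<n\big]\le|Q_{2n}|\;\E|X_t-X_0|^4 .
$$
Letting $n\to\infty$ completes the proof.
\end{proof}

By Kolmogorov's criterion, $X$ has a continuous version and the rescaled
processes are tight. To identify the limit we use two-scale convergence; see
\cite{ZP}. Let $T_t^\e$ be the semigroup of $(\e X_{t/\e^2},\eta_{t/\e^2})$ on
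$L^2(dy\,d\nu)$, and let $P_t$ be that of the Brownian motion with covariance
matrix $A$. We regard $L^2(dy)$ as a subspace of $L^2(dy\,d\nu)$.

\begin{lemma}\label{semigroup}
For $h\in L^2(dy)$ and $t>0$, $T_t^\e h\to P_th$ in $L^2(dy\,d\nu)$ as
$\e\to0$.
\end{lemma}
\begin{proof}
Let $\HH$ be the Hilbert space of $\nu$-square integrable fields which assign
a covector to each body of $\eta$, and let $\HH_0$ be the closure of
$\nabla\PP$ in it. Let $w_j$ be the projection of $\hat e_j$ onto
$\HH_0^\perp$, where $e_1,\dots,e_d$ is the standard basis. By \eqref{var},
$A_{ij}=(\hat e_i,w_j)_\HH$.

The Dirichlet form of $T_t^\e$ is the closure of $\frac12\|D_\e v\|^2$, where
$v$ is a finite sum of functions $\psi(y)f(\eta)$ with
$\psi\in C_0^\infty(\R^d)$, $f\in\PP$, and
$$
D_\e v=\sum_{i=1}^d(\partial_iv)\,\hat e_i+\e^{-1}\nabla[v(y,\cdot)]
\ \in L^2(dy;\HH).
$$
For $\lambda>0$ let $u_\e=\int_0^\infty e^{-\lambda t}T_t^\e h\,dt$, so that
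\begin{equation}\label{res}
\lambda(u_\e,v)+\tfrac12(D_\e u_\e,D_\e v)=(h,v)
\end{equation}
for all $v$ in the domain. Taking $v=u_\e$, we see that $u_\e$ and $D_\e u_\e$
are bounded. Along a subsequence they converge weakly, to $u$ and $Z$ say. We
choose finite sums $v_\e$ as above with
$\|v_\e-u_\e\|+\|D_\e(v_\e-u_\e)\|\to0$.

Let $\psi\in C_0^\infty(\R^d)$. The functions
$f_\e=\int\psi(y)v_\e(y,\cdot)\,dy$ belong to $\PP$, and
$$
\nabla f_\e=\e\int\psi\,D_\e v_\e\,dy
+\e\sum_i\hat e_i\int v_\e\,\partial_i\psi\,dy\ \longrightarrow\ 0
\quad\text{in }\HH .
$$
By Lemma \ref{ergodic}, $\int\psi(y)u(y,\cdot)\,dy$ is constant. Hence $u$
depends only on $y$.

Taking $v=\e\psi(y)f(\eta)$ in \eqref{res} and letting $\e\to0$, we find that
$Z(y)\in\HH_0^\perp$ for almost every $y$. Since $w_j\perp\HH_0$, integration by
parts in $y$ gives
$(D_\e v_\e,\psi w_j)=-\sum_i(v_\e\hat e_i,(\partial_i\psi)w_j)$. In the limit,
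$$
\int\psi\,(Z,\hat e_j)_\HH\,dy=\int\psi\,(Z,w_j)_\HH\,dy
=-\sum_iA_{ij}\int u\,\partial_i\psi\,dy .
$$
We now take $v=\psi(y)$ in \eqref{res} and use the last identity for
$\partial_j\psi$. It follows that
$\lambda u-\frac12\sum_{i,j}A_{ij}\partial_i\partial_ju=h$ in the sense of
distributions. Therefore $u=\int_0^\infty e^{-\lambda t}P_th\,dt$, whatever the
subsequence.

Thus the Stieltjes transforms of the spectral measures of $h$ converge. Hence
these measures converge vaguely, and $(T_t^\e h,h)\to(P_th,h)$ for $t>0$. By
polarization, $(T_t^\e h,h')\to(P_th,h')$ for all $h,h'\in L^2(dy)$. Finally,
$$
\|T_t^\e h-P_th\|^2=(T_{2t}^\e h,h)-2(T_t^\e h,P_th)+\|P_th\|^2\to0 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_0,\dots,h_k\in C_0^\infty(\R^d)$, where $h_0$ is a probability density,
and let $t_1,\dots,t_k>0$. Applying Lemma \ref{semigroup} repeatedly, we get
$$
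\big(h_0,T^\e_{t_1}(h_1\cdots T^\e_{t_k}h_k)\big)\ \longrightarrow\
\big(h_0,P_{t_1}(h_1\cdots P_{t_k}h_k)\big).
$$
So the finite dimensional distributions of $\e X_{t/\e^2}$, started from
$h_0(y)\,dy\,d\nu$, converge to those of the Brownian motion with covariance
matrix $A$ and initial density $h_0$. The increments have the same law as
under $\P$. With the tightness from Lemma \ref{moment} this gives the
convergence in $C([0,\infty);\R^d)$, and $A$ is positive definite by Lemma
\ref{positive}.
\end{proof}

\end{document}
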